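\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\begin{frontmatter}

\title{Breaking projective chaos synchronization secure communication with an arbitrary secret encryption function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-channel cryptosystem of Li and Xu relies on a freely chosen invertible function that mixes the plaintext with a chaotic state. This paper proves that it can be broken in two ways, from the transmitted signals alone, when this function and the system parameters are all secret. A rank attack breaks every continuous function. For Lipschitz functions its error is optimal, up to a constant, at every instant and on every trajectory. A slow feature attack breaks every measurable function, for correlated Gaussian or two-level plaintexts.
\end{abstract}

\end{frontmatter}

\section{Introduction}

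Since Pecora and Carroll showed that chaotic systems can be synchronized \cite{PC}, many ciphers with chaotic carriers have been proposed, and many have been broken \cite{Survey}. A common countermeasure uses two channels. One carries a synchronizing signal, and the other a nonlinear combination of the plaintext and the chaotic variables.

In projective synchronization \cite{MR}, the receiver reproduces the sender's variables up to a scaling factor $\alpha$. Li and Xu \cite{LX} built a two-channel scheme on this effect. Its ciphertext is $U(t)=x(t)+F[X(t),m(t)]$, where $X$ is the sender's state, $m$ is the plaintext and $F$ is invertible in $m$. They argued that the scheme is secure because $F$ can be chosen arbitrarily. Their first example uses the Lorenz system
\begin{equation}\label{lorenz}
\dot x=\sigma(y-x),\qquad \dot y=(\mu-z)x-y,\qquad \dot z=xy-\rho z,
\end{equation}
with $\{\sigma,\mu,\rho\}=\{10,60,8/3\}$ and driving signal $z$. The second uses the hyperchaotic R\"ossler system
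\begin{equation}\label{rossler}
\dot x=-y-z,\quad \dot y=x+ay+w,\quad \dot z=b+xz,\quad \dot w=cz+dw,
\end{equation}
with $\{a,b,c,d\}=\{0.25,3,-0.5,0.05\}$ and driving signal $w$. Both take $F=y+m$, and the plaintext is the sound of flowing water.

\'Alvarez et al.\ \cite{Alv} broke both examples in simulations, by high-pass filtering and by generalized synchronization. They found that their receiver also copes with some other functions that are additive in $m$. Or\'ue et al.\ \cite{Orue} later determined $\sigma$ and $\mu$ numerically from $z$ and decrypted the Lorenz example, with $F$ known. Related ciphers have been attacked by parameter search \cite{Orue2}, adaptive observers \cite{LT}, known-plaintext identification of polynomial models \cite{AMB} and keystream reconstruction \cite{PS}. These attacks use the form of the encryption function, or a spectral separation between plaintext and carrier. They leave open the designers' actual claim, which concerns an arbitrary secret $F$.

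In this article we refute that claim.
\begin{itemize}
\item For every continuous $F$, the plaintext is recovered up to a monotone relabelling of its amplitudes. It may have any amplitude and may overlap the carrier's spectrum (Theorem~\ref{cont}).
\item For Lipschitz $F$, the smallest error that any attack can guarantee is determined, up to a constant, by how often the carrier returns near its present state (Theorem~\ref{sharp}). A record of length $T$ gives error $O(T^{-1/4})$ for (\ref{lorenz}) and $O(T^{-1/5})$ for (\ref{rossler}). No ergodic hypothesis on the carrier is needed.
\item For every Borel $F$, however discontinuous, correlated Gaussian and two-level plaintexts are recovered on blocks of any fixed length, up to offset, scale and polarity (Theorem~\ref{borel}).
\end{itemize}

The attacks adapt known ideas. Short \cite{Short} used neighbouring states to unmask chaotic signals. Inverting a monotone model by conditional ranks is standard in statistics \cite{Stone,Matzkin}. So are local rates that depend on the design \cite{Gaiffas}, and the gain of one dimension from observing a smooth path \cite{BB}. The second attack builds on maximal correlation \cite{Lancaster,BF} and slow feature analysis \cite{WS}, which has been used to separate smooth nonlinear mixtures \cite{SZW}. Our contribution is the three theorems above.

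\section{System key and attack model}\label{model}

No key is specified in \cite{LX}, as noted in \cite{Alv}. We adopt the reading most favourable to the designers. Write
\[
U(t)=G(X(t),m(t)),\qquad G=x+F .
\]
The key consists of the system parameters, the initial state and the whole function $G$. We require of $G$ only what the legal receiver needs: $G(\xi,\cdot)$ is injective for every state $\xi$. A random plaintext is assumed independent of the key.

The attacker knows which of the two systems is in use, and observes the driving signal and $U$ on $[0,T]$ without noise. No plaintext is known or chosen.

One ambiguity cannot be removed. For any invertible $\gamma$, the plaintext $\gamma(m)$ and the key $G(\xi,\gamma^{-1}(\cdot))$ produce the same signals. So without prior knowledge of the amplitudes, the plaintext can be found only up to a fixed relabelling.

We assume the following operating conditions. The published parameter values satisfy the inequalities.
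\begin{itemize}
\item In (\ref{lorenz}), $\sigma>1$, $\mu>1$ and $0<\rho<2\sigma$. The trajectory is neither periodic nor convergent to an equilibrium, as is the case in chaotic operation.
\item In (\ref{rossler}), $b>0$ and $cd\ne0$. The trajectory is bounded and has $z>0$.
\end{itemize}
In both cases $\dot X=\mathbf v(X)$, and $X$ stays in a compact connected set $K\subset\mathbb R^n$, with $n=3$ or $4$. Let $\Lambda$ bound the norm of the Jacobian of $\mathbf v$ on the convex hull of $K$. All equilibria are nondegenerate: the Jacobian determinant is $\sigma\rho(\mu-1)$ or $-2\sigma\rho(\mu-1)$ for (\ref{lorenz}), and $-2bd/z$ for (\ref{rossler}).

\section{Exposure of the sender's state}\label{state}

This section is preparatory. Both attacks must recognize when the sender is in nearly the same state at two different times, and the driving signal reveals this.

\subsection{The Lorenz system}

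The parameters can be found numerically as in \cite{Orue}. So that our theorems rest on proof, we include an exact derivation by the usual elimination method \cite{LG}.

\begin{lem}\label{ident}
The signal $z$ on an interval determines $\sigma,\mu,\rho$, and determines $(x,y)$ on that interval up to one common sign.
\end{lem}

\begin{pf}
We first show that no nonzero polynomial in $x,y,z$ vanishes on the trajectory. The trajectory is analytic, so the polynomials vanishing on it form a prime ideal, which is closed under differentiation along $\mathbf v$. If this ideal has height one, its generator defines an invariant algebraic surface. Llibre and Zhang \cite{LZ} proved that for $\sigma\ne0$ such a surface exists only in six cases:
\begin{gather*}
\rho=2\sigma;\qquad (\sigma,\rho)=(1/3,0),\ (1,1)\ \text{or}\ (1,4);\\
(\mu,\rho)=(0,1);\qquad (\mu,\rho)=(2\sigma-1,6\sigma-2).
\end{gather*}
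Our conditions exclude all six. If the height is larger, the trajectory lies in a bounded part of an algebraic curve, which is a finite graph. A nonperiodic trajectory in a finite graph eventually moves monotonically along one edge, and so converges to an equilibrium. This is also excluded.

The Jacobian determinant of $(x,y,z)\mapsto(z,\dot z,\ddot z)$ is $\pm2[\sigma y^2-(\mu-z)x^2]$, a nonzero polynomial. Hence $z,\dot z,\ddot z$ are algebraically independent. Put
\begin{align*}
P&=\dot z+\rho z, & Q&=\dot P+(\sigma+1)P,\\
\Delta&=\dot z+2(\sigma-1)(\mu-z), & M&=4\sigma(\mu-z)P-\dot Q-2Q .
\end{align*}
Equations (\ref{lorenz}) give $P=xy$, $Q=\sigma y^2+(\mu-z)x^2$ and $M=\Delta x^2$. Multiplying the second identity by $\Delta^2x^2$ gives
\[
\mathcal P:=(z-\mu)M^2+Q\Delta M-\sigma P^2\Delta^2=0 .
\]
Regard $\mathcal P$ as a polynomial of degree five in the variables $\zeta_j=z^{(j)}$, $0\le j\le3$. Since $M+\zeta_3$ does not involve $\zeta_3$, we may use $M$ as a variable in place of $\zeta_3$. As a quadratic in $M$, the polynomial $\mathcal P$ has coprime coefficients. Its discriminant $\Delta^2[Q^2+4\sigma(\zeta_0-\mu)P^2]$ is not a square, because $Q$ is monic and linear in $\zeta_2$, while the second summand is nonzero and free of $\zeta_2$. So $\mathcal P$ is irreducible.

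Every relation among the $\zeta_j$ is a multiple of $\mathcal P$, since otherwise a resultant would give a relation among $\zeta_0,\zeta_1,\zeta_2$. Thus the $126$ monomials of degree at most five satisfy exactly one linear relation on the interval, up to scale. It is the null vector of their Gram matrix. Scale it so that $\zeta_0\zeta_3^2$ has coefficient $1$. Then the coefficients of $\zeta_3^2$, $\zeta_0^3\zeta_1^2$ and $\zeta_0^4\zeta_1$ are $-\mu$, $16\sigma^2$ and $32\sigma^2\rho$.

Finally, $\Delta\not\equiv0$, so $x^2=M/\Delta$ determines the analytic function $x$ up to sign, and $y=x+\dot x/\sigma$. \qed
\end{pf}

The sign is harmless. A wrong choice replaces $G$ by its mirror image, which is just another key.

\subsection{The hyperchaotic R\"ossler system}

Here no parameter has to be found. Let $\tilde X=(w,\dot w,\ddot w,w^{(3)})$. The equations
\[
z=(\dot w-dw)/c,\qquad x=(\dot z-b)/z,\qquad y=-\dot x-z
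\]
show that $X\mapsto\tilde X$ is a diffeomorphism from $\{z>0\}$ onto a half-space. Since $\dot z\ge b-z\sup|x|$, the variable $z$ stays bounded away from zero. We can therefore take $K$ inside $\{z>0\}$, and the map is bi-Lipschitz on $K$. Using $\tilde X$ in place of $X$ changes distances only by a bounded factor, which affects only the constants below.

From now on we treat $X(t)$ as known.

\section{Rank attack}\label{rank}

Let $G$ be continuous on $K\times I$, where $I$ is an interval containing the plaintext values. Each $G(\xi,\cdot)$ is then strictly monotone, in the same direction for all $\xi$ because $K$ is connected. Reversing the polarity of $m$ if necessary, we take it to be increasing.

Let $\Phi$ be the amplitude distribution function of the plaintext, assumed continuous. For a stationary process this is the marginal distribution. For a deterministic signal, $\Phi(u)$ is the limiting fraction of time during which $m\le u$. We aim to recover the \emph{rank}
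\[
R(t)=\Phi(m(t)).
\]
This is the plaintext after histogram equalization. If $\Phi$ is known and strictly increasing, it gives $m$ itself.

For a random variable $m_*$ with distribution $\Phi$, put
\begin{gather*}
H(\xi,u)=\Pr[G(\xi,m_*)\le u],\\
\omega(r)=\sup\{|H(\xi,u)-H(\xi',u)|:\ \xi,\xi'\in K,\ |\xi-\xi'|\le r,\ u\in\mathbb R\}.
\end{gather*}
Then $H(X(t),U(t))=R(t)$. Weak convergence to a continuous distribution function is uniform, so $\xi\mapsto H(\xi,\cdot)$ is continuous in the supremum norm. As $K$ is compact, $\omega(r)\to0$ when $r\to0$.

The attacker chooses a probability measure $\nu_t$ on the times $s\in[0,T]$ at which $|X(s)-X(t)|\le r$, and outputs
\begin{equation}\label{est}
\hat R(t)=\nu_t\{s:\ U(s)\le U(t)\}.
\end{equation}
In words, the present ciphertext value is ranked among those sent from nearly the same state.

\begin{lem}\label{sandwich}
With $\omega=\omega(r)$,
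\[
\nu_t\{s:R(s)<R(t)-\omega\}\ \le\ \hat R(t)\ \le\ \nu_t\{s:R(s)\le R(t)+\omega\}.
\]
\end{lem}

\begin{pf}
If $U(s)\le U(t)$, then $R(s)\le H(X(s),U(t))\le R(t)+\omega$. If $U(s)>U(t)$, then $R(s)\ge H(X(s),U(t))\ge R(t)-\omega$. \qed
\end{pf}

\subsection{Breaking every continuous function}

Take a finite continuous partition of unity $\{\chi_i\}$ on $K$, with supports of diameter at most $r$. Let
\begin{equation}\label{weights}
\nu_t(ds)=\sum_i\chi_i(X(t))\,\frac{\chi_i(X(s))\,ds}{\int_0^T\chi_i(X(u))\,du},
\end{equation}
where the sum is over those $i$ with $\chi_i(X(t))>0$.

\begin{thm}\label{cont}
Let $G$ be any continuous key, and assume one of the following.
\begin{enumerate}
\item[(a)] The trajectory is arbitrary, and $m$ is a weakly mixing stationary process.
\item[(b)] The trajectory is arbitrary, and $m(t)=\varphi(\Omega t)$. Here $\varphi$ is a fixed waveform of period one, and the frequency $\Omega$ has a distribution without atoms.
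\item[(c)] $X(0)$ is drawn from a weakly mixing invariant measure, and $m$ is an arbitrary deterministic signal.
\end{enumerate}
Then the attack (\ref{est}), (\ref{weights}) satisfies
\[
\limsup_{T\to\infty}\ \E\,\frac1T\int_0^T|\hat R(t)-R(t)|\,dt\le\omega(r),
\]
and the right side tends to zero with $r$.
\end{thm}

Case (a) includes every stationary Gaussian sound with a spectral density, band-limited or not. Case (b) includes tones of arbitrarily low frequency. Case (c) applies to the physical measure of the Lorenz attractor at $\{10,28,8/3\}$, which is mixing \cite{Tucker,LMP}.

\begin{pf}
Put
\[
A_i(v)=\frac1T\int_0^T\chi_i(X(s))\,[\mathbf 1\{R(s)\le v\}-v]\,ds,\qquad
\eta_i=\sup_{0\le v\le1}|A_i(v)| .
\]
By Lemma~\ref{sandwich},
\[
|\hat R(t)-R(t)|\le\omega(r)+\sum_i\frac{\chi_i(X(t))\,\eta_i}{T^{-1}\int_0^T\chi_i(X(u))\,du}.
\]
The time average of the right side is at most $\omega(r)+\sum_i\eta_i$. By monotonicity in $v$, we have $\eta_i\le1/p+\max_{0<j<p}|A_i(j/p)|$ for every integer $p\ge2$. It therefore suffices to prove $\E|A_i(v)|\to0$ for each fixed $v\in(0,1)$.

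We use one estimate. If $\E[Z(s)\overline{Z(s')}]=\gamma(s-s')$, and $g$ is deterministic with $|g|\le1$, then
\begin{equation}\label{cesaro}
\E\Bigl|\frac1T\int_0^Tg(s)Z(s)\,ds\Bigr|^2\le\frac2T\int_0^T|\gamma(s)|\,ds .
\end{equation}

In case (a), take $g=\chi_i(X)$ and $Z=\mathbf 1\{R\le v\}-v$. The right side of (\ref{cesaro}) tends to zero by weak mixing.

In case (b), take $g=\chi_i(X)$ and $Z(s)=e^{2\pi\mathrm{i}k\Omega s}$ with $k\neq0$. The right side tends to zero by Wiener's theorem on measures without atoms. The periodic function $\mathbf 1\{\Phi(\varphi)\le v\}-v$ has mean zero, so it can be approximated in $L^1(0,1)$ by finite sums of these harmonics. The time average of the absolute remainder is bounded and converges to its $L^1$ norm. This proves the claim.

In case (c), take $g=\mathbf 1\{R\le v\}-v$ and $Z=\chi_i(X)-\E\chi_i(X)$. Weak mixing again applies. The remaining term is $\E\chi_i(X)$ times the time average of $g$, which tends to zero by the definition of $\Phi$. \qed
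\end{pf}

\subsection{The optimal error}

We now consider the keys with $\omega(r)\le Lr$ for all $r$, where $L>0$. This class includes $G=m+g(\xi)$ for every $L$-Lipschitz $g$, provided the plaintext density is at most $1$.

Fix a time scale $\tau>0$. Let $N(t,r)$ be the largest number of times in $[0,T]$, mutually at least $\tau$ apart, at which the state is within distance $r$ of $X(t)$. Choosing these times greedily from the left attains the maximum. It also shows that all visits to this ball are covered by $N(t,r)$ intervals of length $\tau$. Define
\[
\delta(t)=\min_{r\ge0}\bigl[Lr+N(t,r)^{-1/2}\bigr]\in(0,1].
\]
The minimum exists because $N(t,\cdot)$ is a right-continuous nondecreasing step function. Note that $\delta(t)$ can be computed from the driving signal.

Let $\beta(s)$ be the absolute regularity coefficient of a stationary plaintext. It is the total variation distance between the joint law of $(m(u))_{u\le0}$ and $(m(u))_{u\ge s}$ and the product of their laws.

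\begin{thm}\label{sharp}
Fix any trajectory and any $t\in[0,T]$.

(i) Let $m$ be stationary, with $C_\beta=1+12\sum_{k\ge1}\beta(k\tau/2)<\infty$. Let $\nu_t$ be uniform on the $N(t,r)$ chosen times. For every key with $\omega(r)\le Lr$,
\begin{equation}\label{upper}
\bigl(\E|\hat R(t)-R(t)|^2\bigr)^{1/2}\le Lr+\sqrt{2C_\beta/N(t,r)} .
\end{equation}
For the radius attaining $\delta(t)$, this is at most $\sqrt{2C_\beta}\,\delta(t)$.

(ii) Let $m$ be a standard stationary Gaussian process with spectral density $S(\Omega)\ge c_0(1+\Omega^2)^{-p}$, for some $c_0>0$ and integer $p\ge1$. Suppose the trajectory lies in $K$ during $[-\tau,T+\tau]$. Then there are two additive keys in the class such that every estimator $\tilde R$ has
\[
\E|\tilde R-R(t)|\ge c_1\delta(t)
\]
for at least one of them. This holds even if the trajectory and the plaintext law are known. The constant $c_1>0$ depends only on $\tau,\Lambda,c_0,p$.
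\end{thm}

Both parts apply to Ornstein--Uhlenbeck noise, for example. The rank attack is then optimal up to a factor independent of $t$, $T$, $L$ and the trajectory.

\begin{pf}
(i) Let $t_1<\dots<t_N$ be the chosen times, and write $\omega=\omega(r)$. Define
\begin{align*}
h_+(u,v)&=\mathbf 1\{u\le v+\omega\}-\min(v+\omega,1),\\
h_-(u,v)&=\mathbf 1\{u<v-\omega\}-\max(v-\omega,0),
\end{align*}
and $Z_\pm=N^{-1}\sum_jh_\pm(R(t_j),R(t))$. Lemma~\ref{sandwich} gives
\[
|\hat R(t)-R(t)|\le\omega+(Z_+^2+Z_-^2)^{1/2}.
\]

Fix $i\ne j$ and put $s=|t_i-t_j|/2$. One of $t_i,t_j$, say $t_i$, is at distance at least $s$ from both $t$ and $t_j$. Replace $m(t_i)$ by an independent copy. This changes the law of $(m(t),m(t_i),m(t_j))$ by at most $3\beta(s)$ in total variation. Indeed, one use of $\beta$ suffices if $t_i$ is the first or last of the three times. If it is the middle one, two uses make all three values independent, and a third rejoins the outer two.

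Now $|h_\pm|\le1$, and $h_\pm(u,v)$ has mean zero when $u$ is uniform on $[0,1]$. Hence
\[
\bigl|\E\,h_\pm(R(t_i),R(t))\,h_\pm(R(t_j),R(t))\bigr|\le6\beta(|i-j|\tau/2).
\]
Summing over $i,j$ gives $\E Z_\pm^2\le C_\beta/N$, and (\ref{upper}) follows.

(ii) We use Le Cam's two-point method \cite{Tsybakov}, with a perturbation of the key that is stretched along the flow. Put $\delta=\delta(t)$, $r=\delta/(2L)$ and $N=N(t,r)$. The definition of $\delta$ gives $N\le4/\delta^2$. Let
\[
b_0(s)=\bigl(1-|X(s)-X(t)|/r\bigr)_+\quad\text{on }[-\tau,T+\tau],
\]
and $b_0=0$ elsewhere. Fix a smooth probability density $k$ supported in $[-\tau/2,\tau/2]$. For $0<\epsilon\le1$, to be chosen, set
\[
b_1(s)=\sup_{|u|\le\tau/2}b_0(s+u),\qquad \theta=\epsilon\delta\,(k*b_1).
\]
Since $b_0(t)=1$, we have $\theta(t)=\epsilon\delta$.

For $s,s'\in[0,T]$ and $|u|\le\tau$, Gronwall's inequality gives $|X(s+u)-X(s'+u)|\le e^{\Lambda\tau}|X(s)-X(s')|$. Therefore
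\[
|\theta(s)-\theta(s')|\le2\epsilon e^{\Lambda\tau}L\,|X(s)-X(s')| .
\]
Take $\epsilon\le e^{-\Lambda\tau}/2$. By McShane's extension theorem, there is an $L$-Lipschitz function $g$ on $\mathbb R^n$ with $g(X(s))=\theta(s)$ on $[0,T]$. The two keys are $G_0=m$ and $G_1=m+g(\xi)$. Both belong to the class.

The set $\{b_0>0\}$ is covered by $N+2$ intervals of length $\tau$. So $\theta$ vanishes outside a set of measure $3\tau(N+2)\le9\tau N$. Also $|\theta^{(j)}|\le\epsilon\delta\|k^{(j)}\|_1$. By Plancherel's identity, the squared Cameron--Martin norm of $\theta$ satisfies
\[
\|\theta\|_{\rm CM}^2=\int\frac{|\hat\theta(\Omega)|^2}{S(\Omega)}\,d\Omega
\le C\sum_{j=0}^p\|\theta^{(j)}\|_2^2\le C'\epsilon^2\delta^2N\le4C'\epsilon^2,
\]
where $C,C'$ depend only on $\tau,c_0,p$. Choose $\epsilon$ so that the last bound is at most $1$. The laws of $m$ and $m+\theta$ have relative entropy $\|\theta\|^2_{\rm CM}/2$. By Pinsker's inequality, the two ciphertext laws $\mathsf P_0,\mathsf P_1$ are then within $1/2$ in total variation.

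The true rank is $\Phi(U(t))$ under $G_0$ and $\Phi(U(t)-\epsilon\delta)$ under $G_1$. On the event $|U(t)|\le2$, these differ by at least $\Phi'(3)\epsilon\delta$. This event has mass at least $0.95-0.5$ under $\min(\mathsf P_0,\mathsf P_1)$. So the two mean errors of any estimator sum to at least $0.45\,\Phi'(3)\epsilon\delta$. \qed
\end{pf}

\subsection{Breaking the Lorenz and hyperchaotic R\"ossler systems}

\begin{cor}\label{rate}
In Theorem~\ref{sharp}(i), take $r=T^{-1/(n+1)}$, which requires no knowledge of $L$. Then
\[
\Bigl(\frac1T\int_0^T\E|\hat R(t)-R(t)|^2\,dt\Bigr)^{1/2}=O\bigl(T^{-1/(n+1)}\bigr).
\]
The error is thus $O(T^{-1/4})$ for (\ref{lorenz}) and $O(T^{-1/5})$ for (\ref{rossler}).
\end{cor}

\begin{pf}
By (\ref{upper}), it suffices to show that $\int_0^Tdt/N(t,r)=O(r^{1-n})$ for small $r$, uniformly in $T$. Cover $K$ by grid cubes of diameter $r$. For a cube $\Gamma$, let $N_\Gamma$ be the largest number of $\tau$-separated visiting times in $[0,T]$, and let $v_\Gamma=\min_{\Gamma\cap K}|\mathbf v|$. When $X(t)\in\Gamma$ we have $N(t,r)\ge N_\Gamma$. All visits to $\Gamma$ are covered by $N_\Gamma$ intervals of length $\tau$.

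Since $|\ddot X|\le\Lambda|\dot X|$, over a time $1/(3\Lambda)$ the velocity changes by less than half of its initial norm. In such a time, starting from a visit, the state advances in one fixed direction with speed at least $v_\Gamma/2$. It therefore spends at most $2r/v_\Gamma$ in $\Gamma$. It follows that $\Gamma$ contributes at most $C\min(1,r/v_\Gamma)$ to the integral.

If $K$ contains no equilibrium, the sum over the $O(r^{-n})$ cubes is $O(r^{1-n})$. Otherwise, nondegeneracy shows that $|\mathbf v|$ is at least a constant times the distance to the finite set of equilibria in $K$. There are $O((j+1)^{n-1})$ cubes at distance between $jr$ and $(j+1)r$ from that set, and each contributes $O(1/(j+1))$. Summing over $j=O(1/r)$ gives $O(r^{1-n})$. \qed
\end{pf}

\section{Slow feature attack}\label{slow}

A designer could defeat ranking by making $G$ discontinuous. Examples are modular addition, as in the $n$-shift cipher \cite{YWC}, or a different secret permutation of the amplitudes at each state. We now allow any Borel $G$ that is injective in $m$. The attack uses the dependence between successive plaintext samples.

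Sample all signals with a fixed step, and write $X_j,m_j,U_j$ for the samples. Let $\phi$ be the flow over one step. Let $X_0$ have any ergodic $\phi$-invariant distribution $\lambda$ on $K$. Assume that $(m_j)$ is stationary and weakly mixing. Assume also that there are numbers $\kappa>\kappa'\ge0$ and a function $\psi$, with $\psi(m_0)$ of mean zero and variance one, such that
\begin{equation}\label{gap}
\begin{gathered}
\E[\psi(m_1)\mid m_0]=\kappa\psi(m_0),\qquad \E[\psi(m_0)\mid m_1]=\kappa\psi(m_1),\\
|\E f(m_0)g(m_1)|\le\kappa'\|f\|\,\|g\|\quad\text{for all }f,g\perp1,\psi .
\end{gathered}
\end{equation}
Norms and orthogonality refer to $L^2$ of the law of $m_0$.

For a Gaussian plaintext whose successive samples have correlation $\kappa\in(0,1)$, the Hermite expansion \cite{Lancaster} gives (\ref{gap}) with $\psi$ affine and $\kappa'=\kappa^2$. For a two-level plaintext with positively correlated successive samples, (\ref{gap}) holds with $\psi$ affine and $\kappa'=0$. In both cases $\psi(m)$ is the plaintext normalized to mean zero and variance one.

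Fix any block length $\ell+1\ge2$. Divide the ciphertext axis into $B=2,4,8,\dots$ bins, and divide the state space into finitely many cells at levels $q=1,2,\dots$. Each of these two sequences of partitions must be nested and must generate the Borel sets.

Let $f=(f_0,\dots,f_\ell)$ be functions that are constant on bins, and let $|f|^2$ be the sum of the squares of their $(\ell+1)B$ values. For a law $\pi$ of the binned block $(U_0,\dots,U_\ell)$, put
\begin{align*}
A_\pi(f)&=2\sum_{k<\ell}\operatorname{Cov}_\pi\bigl(f_k(U_k),f_{k+1}(U_{k+1})\bigr),\\
V_\pi(f)&=\sum_{k<\ell}\bigl[\operatorname{Var}_\pi f_k(U_k)+\operatorname{Var}_\pi f_{k+1}(U_{k+1})\bigr].
\end{align*}
Given $J$ overlapping blocks, the attacker treats each cell as follows.
\begin{enumerate}
\item Form the empirical law $\pi$ of the blocks $(U_j,\dots,U_{j+\ell})$ with $X_j$ in the cell.
\item Maximize $A_\pi(f)$ subject to $V_\pi(f)+|f|^2/B^2=2\ell$. This is a symmetric generalized eigenvalue problem of order $(\ell+1)B$.
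\item Decode each of these blocks as $\hat m_{j,k}=f_k(U_{j+k})-\E_\pi f_k(U_k)$, for $0\le k\le\ell$.
\end{enumerate}
The error on a block, up to polarity, is
\[
e_j=\min_{s=\pm1}\frac1{\ell+1}\sum_{k=0}^{\ell}\bigl(\hat m_{j,k}-s\,\psi(m_{j+k})\bigr)^2 .
\]

\begin{thm}\label{borel}
For every Borel key that is injective in $m$, almost surely
\[
\lim_{B\to\infty}\ \limsup_{q\to\infty}\ \limsup_{J\to\infty}\ \frac1J\sum_{j<J}e_j=0 .
\]
\end{thm}

\begin{pf}
\emph{Step 1: an inequality that does not involve the key.} Let $\pi_\xi$ be the law of the binned block given $X_0=\xi$. Under this law $U_k=G(\phi^k\xi,m_k)$. So for any $f$ we can write
\[
f_k(U_k)-\E_{\pi_\xi}f_k(U_k)=a_k\psi(m_k)+g_k(m_k),\qquad g_k\perp1,\psi .
\]
By (\ref{gap}), the covariance of two consecutive terms is at most $\kappa a_ka_{k+1}+\kappa'\|g_k\|\|g_{k+1}\|$. Hence, omitting the subscript $\pi_\xi$,
\begin{equation}\label{deficit}
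\kappa V(f)-A(f)\ge\kappa\sum_{k<\ell}(a_k-a_{k+1})^2+(\kappa-\kappa')\sum_{k<\ell}\bigl(\|g_k\|^2+\|g_{k+1}\|^2\bigr).
\end{equation}

\emph{Step 2: a single initial state.} Let $\kappa-d_B(\xi)$ be the maximum of $A(f)/(V(f)+|f|^2/B^2)$ under $\pi_\xi$. Inequality (\ref{deficit}) gives $d_B\ge0$, and constant functions give $d_B\le\kappa$.

We claim that $d_B(\xi)\to0$ for every $\xi$. An injective Borel map has a Borel inverse on its image, so $\psi(m_k)$ is a Borel function of $U_k$. These functions give $A=2\ell\kappa$ and $V=2\ell$. By martingale convergence, they can be approximated in $L^2$ by functions constant on the bins of some level $B_0$. For such a fixed approximant, viewed at a finer level $B$, the penalty $|f|^2/B^2$ is $O(1/B)$. This proves the claim.

Now let $f$ be a maximizer, normalized as in the attack, and write $d=d_B(\xi)$. Then
\[
[\kappa V(f)-A(f)]+\kappa|f|^2/B^2=2\ell d,
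\]
and both terms on the left are nonnegative. Together with (\ref{deficit}), this gives
\[
a_k-a_0=O(\sqrt d),\qquad \|g_k\|^2=O(d),\qquad V(f)=2\ell-O(d),
\]
with constants depending only on $\ell,\kappa,\kappa'$. Since $V(f)=2\ell a_0^2+O(\sqrt d)$, we obtain $|a_0|=1+O(\sqrt d)$. Take $s$ to be the sign of $a_0$. The expected block error given $X_0=\xi$ is then at most $C\,d_B(\xi)$, where $C=C(\ell,\kappa,\kappa')$.

\emph{Step 3: cells and empirical laws.} Fix $B$. Let $\mathcal D(\pi)$ be the set of decoders $(f_k-\E_\pi f_k(U_k))_k$ obtained from the normalized maximizers for $\pi$. The penalty confines all these sets to one compact ball in $\mathbb R^{(\ell+1)B}$. The quadratic forms depend continuously on $\pi$, and the constraint form is uniformly positive definite. So if $\pi_i\to\pi$, every limit point of decoders in $\mathcal D(\pi_i)$ lies in $\mathcal D(\pi)$.

Let $\mathcal E(\xi,f)$ be the expected block error of a decoder $f$ given $X_0=\xi$. On the ball, it is continuous in $f$ and bounded uniformly in $\xi$.

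The process $(X_j,m_j)$ is ergodic, being the product of an ergodic and a weakly mixing process. Cells of measure zero are almost surely never visited. For any other cell $\Gamma$, the ergodic theorem shows that the empirical law converges to $\pi_\Gamma=\E[\pi_{X_0}\mid X_0\in\Gamma]$. It also shows that, for a fixed decoder $f$,
\[
\frac1J\sum_{j<J}\mathbf 1\{X_j\in\Gamma\}\,e_j(f)\longrightarrow\int_\Gamma\mathcal E(\xi,f)\,d\lambda(\xi).
\]
This convergence is uniform on the ball, because $e_j(f)$ is Lipschitz in $f$ with an integrable constant. Writing $\Gamma_q(\xi)$ for the cell containing $\xi$, we obtain
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}e_j\le\int\max_{f\in\mathcal D(\pi_{\Gamma_q(\xi)})}\mathcal E(\xi,f)\,d\lambda(\xi).
\]

As $q\to\infty$, martingale convergence gives $\pi_{\Gamma_q(\xi)}\to\pi_\xi$ for $\lambda$-almost every $\xi$. By the limit-point property and Step 2, the upper limit of the integrand is at most $C\,d_B(\xi)$. By the reverse Fatou lemma, the upper limit of the integral is at most $C\int d_B\,d\lambda$. This tends to zero as $B\to\infty$, by dominated convergence. \qed
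\end{pf}

Some dependence between samples is necessary. If the $m_j$ are independent and uniform on $[0,1)$, then all keys $G=m+g(\xi)\bmod1$ give the same law of the intercepted samples, whatever $g$ is.

\section{Further weaknesses, and limits of the attacks}

Neither attack involves the scaling factor $\alpha$. Theorems~\ref{cont}--\ref{borel} use the equations of the sender only to obtain its state and to bound its vector field. They therefore apply to other two-channel schemes, such as that of Jiang \cite{Jiang}, whenever the state can be reconstructed.

The rank attack tolerates small errors in its inputs. Suppose the state and the ciphertext are known to within $\eta$ and $\eta'$, and that $H$ is $L'$-Lipschitz in $u$. Then the proof of Lemma~\ref{sandwich} goes through with $\omega(r+2\eta)+2L'\eta'$ in place of $\omega(r)$.

The results have the following limits.
\begin{itemize}
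\item Section~\ref{state} differentiates the driving signal, and we have not analysed that step under channel noise. No simulations are reported.
\item The function $F$ is fixed and has no memory, as in \cite{LX}.
\item Theorem~\ref{borel} gives no rate. The numbers of bins, cells and samples that it needs depend on the key.
\item The optimal quantity in Theorem~\ref{sharp} is $\delta(t)$. The exponents in Corollary~\ref{rate} are upper bounds, and may be smaller than the true ones on a thin attractor.
\item The lower bound concerns amplitude error. It does not say that a short message is unintelligible.
\end{itemize}

\section{Conclusion}

The freedom to choose $F$ does not secure the cryptosystem of Li and Xu, even when $F$ and all the parameters are secret. The driving signal shows the eavesdropper when the sender returns near an earlier state, and at those times nearly the same encryption rule is used again. For the plaintexts considered here, ranking the ciphertext at these returns breaks every continuous $F$, with optimal error in the Lipschitz class. An eigenvalue computation breaks every measurable $F$ for correlated Gaussian and two-level plaintexts. A repair must therefore change the structure of the scheme, for instance by giving $F$ a secret state that the driving signal does not reveal.

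\end{document}
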